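# Fast distinguishers beyond probability 1/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thorup proved that the sampler `a*x<=t` on $w$-bit keys is a distinguisher with probability $1/8$ over every commutative monoid. With the same asymptotic resources, namely $O(1)$ instructions and $O(1)$ words, we reach probability $1/2-2^{-\lfloor w^{1-\delta}\rfloor}$ for any fixed $\delta>0$. The constant $1/2$ is optimal. With $O(\log w)$ instructions we reach $1/2-2^{-w}$, which also speeds up the evaluation of small-bias generators. We also give practical samplers with one multiplication. In particular, `a*x+b<=t` has probability $5/24$, and Thorup's unchanged sampler has probability $1/6$ over the integers and the reals.

## 1. Results

Write $[m]=\{0,\dots,m-1\}$ and $U=[2^w]$. A *value function* $v$ maps $U$ into a commutative monoid, and $v(A)=\sum_{x\in A}v(x)$. A *sampler* is a random function $\sigma:U\to\{0,1\}$, identified with the set $\sigma^{-1}(1)$. It is a *distinguisher with probability $p$* if $\Pr[v(\sigma)\ne0]\ge p$ for every $v$ that is not identically zero. Averaging over the non-zero $v:U\to\mathbb F_2$ shows that $p\le\frac12/(1-2^{-|U|})$.

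We use the word RAM with $w$-bit words, addition, multiplication, shifts, Boolean operations and comparisons. An operation on $O(w)$-bit integers costs $O(1)$ instructions. Running times are for evaluating the sampler on one key, after its seed has been drawn.

### Previous results

- Naor and Naor [NN] gave a distinguisher with probability $1/8$. Thorup [T] obtained $1/8$ with the sampler $[ax\bmod 2^w\le t]$, where $a$ is uniform odd and $t$ is uniform. I know of no later improvement.
- Over $\mathbb F_2$, combining $O(\log(1/\varepsilon))$ such samplers gives $1/2-\varepsilon$ [NN, T]. Thorup asked whether many sampling bits can be generated faster than one at a time.
- Meka, Reingold, Rothblum and Rothblum [MRRR] gave a small-bias generator with $\varepsilon=2^{-\Theta(w)}$. It uses $O(w\log w)$ random bits and $O(\log^2w)$ word operations, and it gives probability $1/2-\varepsilon$ over $\mathbb F_2$.
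- Gopalan, Kane and Meka [GKM] fool sums modulo $M$ with seed length $O(Q\log^2Q)$, where $Q=\log(M|U|/\varepsilon)$. This gives $1/2-\varepsilon$ over $\mathbb Z_M$, with no claim of constant evaluation time.

To my knowledge, probability $1/2-o(1)$ with $O(1)$ instructions and $O(1)$ words was not known, even over $\mathbb F_2$.

### New results

**Theorem 1.** For every integer $2\le r\le w$ there is a distinguisher with probability $1/2-2^{-r}$ over all commutative monoids, with the following costs.

**(a)** If $r\le w^{1-\delta}$ for a fixed $\delta>0$, it uses $O(1)$ instructions, $O(1)$ words and $O(w)$ random bits. It can be set up in time polynomial in $w$.

**(b)** In general, it uses $O(\log r)$ instructions, $O(\log r)$ words and $O(w+r\log r)$ random bits. It needs $O(\log r)$ constants that depend only on $r$ and can be found once, in time $2^{O(r)}$.

Over $\mathbb F_2$, the probability of a non-zero sum lies within $2^{-r}$ of $1/2$.

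For $r=w$, part (b) reduces the cost of computing one bit of a small-bias sequence from $O(\log^2w)$ to $O(\log w)$ operations, with the seed length of [MRRR].

The next theorem answers Thorup's question.

**Theorem 2.** Within the costs of Theorem 1(a) or (b), one can simultaneously evaluate $N\ge r$ samplers $\sigma_i$ such that, for every non-zero value function $v$,
$$\Pr[v(\sigma_i)=0\text{ for all }i]\le(15/16)^N.$$

The hidden constants in these two theorems are large. The following samplers are short programs.

**Theorem 3.** Let $a$ be a uniform odd $w$-bit integer, and let $b,t$ be uniform $w$-bit integers. All random choices are independent, and arithmetic is modulo $2^w$.

**(a)** The sampler `a*x+b<=t` is a distinguisher with probability $5/24$ over all commutative monoids.

**(b)** Suppose the monoid has no element $\gamma\neq0$ with $\gamma+\gamma=0$. Then `a*x<=t` has probability $1/6$, and `a*x+b<=t` has probability $7/27$.

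**(c)** Split $[2^w]$ into $B=2^l$ equal intervals, where $1\le l\le w$. Let `T[j]` be uniform in interval $j$, and let `C[j][0]` and `C[j][1]` be uniform $r$-bit strings. The program

`h=a*x; j=h>>(w-l); return C[j][h<=T[j]];`

defines $r$ samplers. For every non-zero value function, at least one of them has a non-zero sum with probability at least $(1-2^{-r})\left(1-\frac4{B+1}\right)$.

On a machine with integer multiply-add, the sampler in (a) takes two instructions, like Thorup's. In (c), the choice $r=1$, $B=256$ gives probability above $0.492$.

I do not improve the constant $1/8$ for the unchanged code `a*x<=t` over $\mathbb F_2$. The results for all monoids change the sampler.

## 2. Reduction to groups

**Lemma 4.** For every non-zero value function $v$ there is a non-zero function $v'$ with values in an abelian group such that $v(A)=0$ implies $v'(A)=0$. If the monoid has no element of order two, neither does the group.

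*Proof.* If $v(A)=0$, every summand is invertible. If some non-zero value of $v$ is invertible, obtain $v'$ by replacing all non-invertible values by $0$. Its values lie in the group of invertible elements. Otherwise, let $v'$ be the $\mathbb Z$-valued indicator of one key with a non-invertible value. ∎

From now on, values lie in an abelian group. We also use the following standard fact.

**(F)** Suppose $\gamma_1,\dots,\gamma_n$ are not all zero and $d_1,\dots,d_n$ are independent uniform bits. For any fixed $\gamma$, the sum $\gamma+\sum d_i\gamma_i$ is non-zero with probability at least $1/2$. Over $\mathbb F_2$ the probability is exactly $1/2$.

To see this, fix all bits except one whose coefficient is non-zero.

## 3. One multiplication: proof of Theorem 3

Let $m=2^w$, and put
$$F_a(t)=v(\{x:ax\bmod m\le t\}),\qquad g(a)=1-\max_\gamma\Pr_t[F_a(t)=\gamma].$$
We refine Thorup's gap-counting argument so that it controls the distribution of $g$ and takes the values into account. The first lemma is a version of his estimate for close pairs. Write $u_+=\max(u,0)$.

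**Lemma 5.** For $z\not\equiv0\pmod m$ and real $\kappa\ge0$,
$$\mathbb E_a(\kappa-(az\bmod m))_+\le\kappa^2/(2m).$$

*Proof.* Let $2^i$ be the largest power of two dividing $z$. Then $az\bmod m$ is uniform on the odd multiples of $2^i$. These are the midpoints of the intervals of length $2^{i+1}$ that partition $[0,m]$. By convexity, the expectation is at most $\frac1m\int_0^m(\kappa-u)_+\,du$. ∎

**Lemma 6.** Suppose $v(x)\ne0$ for some $x\ne0$. Let $\nu=4$, or let $\nu=3$ if the group has no element of order two. For every continuous, concave, nondecreasing function $\varphi$ on $[0,1]$,
$$\mathbb E_a\,\varphi(g(a))\ge\nu\int_0^{1/\nu}\varphi(u)\,du.$$

*Proof.* Subtracting $v(U)$ from $v(0)$ shifts $F_a$ by a constant and leaves $g$ unchanged. So assume $v(U)=0$. Let $S$ be the support of $v$, and let $n=|S|\ge2$. On the circle $\mathbb Z_m$ we now have
$$F_a(ax)-F_a(ax-1)=v(x)$$
for every $x$, including $x=0$.

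Fix $a$ and a most frequent value $\gamma$ of $F_a$. Split the $mg$ positions where $F_a\ne\gamma$ into maximal arcs. To an arc $\{p,\dots,p+L-1\}$ associate the *cluster* of keys $x\in S$ with $ax\in\{p,\dots,p+L\}$. Since $F_a$ jumps at every point of $aS$, the clusters partition $S$.

List a cluster as $x_1,\dots,x_k$ along its arc. Then $ax_1=p$ and $ax_k=p+L$, so $k\ge2$. The values in the cluster sum to $\gamma-\gamma=0$. With $d(x,y)=a(y-x)\bmod m$,
$$k\kappa-2L=(\kappa-d(x_1,x_k))+\sum_{i<k}(\kappa-d(x_i,x_{i+1})).$$
If $k\ge3$, the ordered pairs on the right are distinct. If $k=2$, one pair occurs twice, and its two values cancel.

Define $\omega(x,y)=2$ if $v(x)+v(y)=0$, and $\omega(x,y)=1$ otherwise. Summing over the clusters gives
$$n\kappa-2mg\le Q:=\sum_{x,y\in S,\ x\ne y}\omega(x,y)(\kappa-d(x,y))_+ .$$

We always have $\sum\omega\le2n^2$. If there is no element of order two, the graph of cancelling pairs is bipartite. It then has at most $n^2/4$ edges, so $\sum\omega\le3n^2/2$. In both cases $\sum\omega\le\nu n^2/2$.

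For $\theta\ge0$, take $\kappa=2\theta m/n$. Since $Q\geq 0$, we get $\min(g,\theta)\ge\theta-Q/(2m)$. Lemma 5 now gives
$$\mathbb E\min(g,\theta)\ge\theta-\nu\theta^2/2 .$$
Let $\xi$ be uniform on $[0,1/\nu]$. For $\theta\le1/\nu$ the right side equals $\mathbb E\min(\xi,\theta)$. By monotonicity, $\mathbb E\min(g,\theta)\ge\mathbb E\min(\xi,\theta)$ for larger $\theta$ as well.

Each piecewise linear interpolant of $\varphi$ is a constant plus a nonnegative combination of functions $\min(\cdot,\theta)$. Taking a uniform limit gives $\mathbb E\varphi(g)\ge\mathbb E\varphi(\xi)$. ∎

**The sampler `a*x<=t`.** If only the key $0$ has a non-zero value, the sampler always succeeds. Otherwise it succeeds with probability at least $\mathbb E g\ge1/(2\nu)$. For $\nu=3$ this is $1/6$.

**The sampler `a*x+b<=t`.** It samples the keys for which $ax$ lies in the arc from $p+1$ to $q$, where $p=-b-1$ and $q=t-b$. The pair $(p,q)$ is uniform on $\mathbb Z_m^2$, and $p=q$ gives the whole circle.

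Suppose $v(U)\ne0$. Then the whole circle succeeds. For $p\ne q$, at least one of the complementary arcs given by $(p,q)$ and $(q,p)$ succeeds. So the success probability is at least $1/2$.

Suppose $v(U)=0$. Then Lemma 6 applies, and the sampled sum is $F_a(q)-F_a(p)$. Given $a$, it vanishes with probability $\sum_\gamma\Pr_t[F_a(t)=\gamma]^2$. This is at most $(1-g)^2+g^2$, and also at most $1-g$. So we may use $\varphi(u)=2u(1-u)$ for $u\le1/2$ and $\varphi(u)=1/2$ for $u\geq 1/2$. Lemma 6 gives success probability at least
$$\frac1\nu-\frac2{3\nu^2},$$
which is $5/24$ for $\nu=4$ and $7/27$ for $\nu=3$.

**The table sampler.** The intervals and thresholds divide the keys into $2B$ cells. If only the key $0$ has a non-zero value, some cell always has a non-zero sum. So assume that Lemma 6 applies.

If all cells have sum zero, then $F_a(T[j])=0$ for every $j$. Given $a$, these $B$ events are independent, and their average probability is at most $1-g$. By the AM–GM inequality, they all occur with probability at most $(1-g)^B$. Lemma 6 with $\varphi(u)=-(1-u)^B$ gives
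$$\mathbb E(1-g)^B\le4\int_0^{1/4}(1-u)^B\,du\le\frac4{B+1}.$$
Given $a$ and $T$ for which some cell has a non-zero sum, the $r$ samplers are independent. Each succeeds with probability at least $1/2$ by (F). This proves Theorem 3. ∎

## 4. Hashing preserves non-zero functions

Theorems 1 and 2 rest on the following fact. A suitable hash into $B$ classes leaves some class with a non-zero sum, except with probability $B^{-\Omega(1)}$. The bound does not depend on the size of the support.

For $k,\ell\ge1$ put
$$D=2^{k+1},\qquad B=2^\ell,\qquad J=k+\ell+1,\qquad M=2^J=BD.$$
A *$(k,\ell)$-hash* is a random map $H:[2^k]\to\mathbb Z_M$ with two properties:

- **(H1)** $H+c$ has the same distribution as $H$, for every constant $c$.
- **(H2)** $\Pr[H(y)=u,\ H(y')=u']\le(1+2^{-k})/M^2$ for all $y\ne y'$ and all $u,u'$.

The *label* of $y$ is $\lfloor H(y)/D\rfloor\in[B]$, the top $\ell$ bits of $H(y)$.

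The basic example is multiply-add-shift:
$$H(y)=\text{the top $J$ bits of }(ay+b)\bmod2^{k+J},\tag{1}$$
with $a,b$ uniform in $[2^{k+J}]$. Dietzfelbinger [D] proved that, for any $k$ and $J$, its values on $[2^k]$ are uniform and pairwise independent. This gives (H2). Adding a multiple of $2^k$ to $b$ gives (H1).

**Lemma 7.** Let $v$ be non-zero on $[2^k]$, and let $H$ be a $(k,\ell)$-hash.

1. If $\ell=1$, the keys with label $1$ have a non-zero sum with probability at least $3/32$.
2. If $\ell=6e$ for an integer $e$, all label classes have sum zero with probability at most $4\cdot2^{-e}$.

*Proof.* Consider only the $n\le2^k$ keys in the support. For an integer $0\le d<D$, say that a key *crosses* if its labels under $H$ and $H+d$ differ. Its label then increases by one modulo $B$.

Let $X$ count the crossing keys. Let $Y$ count the ordered pairs of distinct crossing keys with equal labels. Put $\mu=nd/D$. By (H1), every $H(y)$ is uniform. By (H2) and the inequality $(n-1)(1+2^{-k})\le n$,
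$$\mathbb EX=\mu,\qquad \mathbb EX(X-1)\le\mu^2,\qquad \operatorname{Var}X\le\mu,\qquad \mathbb EY\le\mu^2/B.$$

*Part 1.* Take $d=\lfloor D/(2n)\rfloor$, so that $1/4\le\mu\le1/2$. Then
$$\Pr[X=1]\ge\mathbb E[X-X(X-1)]\ge\mu-\mu^2\ge3/16.$$
When $X=1$, the sums for label $1$ under $H$ and $H+d$ differ, so one of them is non-zero. The two sums have the same distribution, so each is non-zero with probability at least $3/32$.

*Part 2.* Say that $H$ *fails* if all classes have sum zero, and let $p$ be the failure probability. Put $q=2^{2e}$, so $B=q^3$.

If $n\le q^2$, a fixed support key shares its label with another with probability at most $n/B$. Hence $p\le1/q$, which suffices.

Let $n>q^2$. Suppose both $H$ and $H+d$ fail. Let $f_j$ be the total value of the keys crossing from class $j$ to class $j+1$. The sum of class $j$ changes by $f_{j-1}-f_j$, so all the $f_j$ are equal.

If their common value is non-zero, then $X\ge B$. If it is zero, no class has exactly one crossing key, so $X\le Y$. Thus, when $q\le\mu\le q^2$, the inequalities of Markov and Chebyshev give
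$$\Pr[\text{both fail}]\le\Pr[X\ge B]+\Pr[X<\mu/2]+\Pr[Y\ge\mu/2]\le\frac\mu B+\frac4\mu+\frac{2\mu}B\le\frac7q.\tag2$$

Now let $\Delta=\lfloor q^2D/n\rfloor$, so $q^2D/(2n)\le\Delta<D$. Choose $s,s'$ independently and uniformly from $[\Delta]$. By (H1) and Cauchy–Schwarz,
$$p^2\le\mathbb E_H\big(\Pr_s[H+s\text{ fails}]\big)^2=\Pr[H+s\text{ and }H+s'\text{ fail}].$$
Put $d=|s-s'|$. Then $\mu\le q^2$ always, and
$$\Pr[\mu<q]\le\frac{2qD/n+1}{\Delta}\le\frac6q.$$
For every other choice of $s,s'$, the bound (2) applies by (H1). Hence $p^2\le13/q$, and $p\le4\cdot2^{-e}$. ∎

## 5. The construction

### 5.1 A tree of hashes

Take a complete $\lambda$-ary tree of depth $h\geq 1$, with $\lambda\ge2$ and $N=\lambda^h$ leaves. Every node has its own independent $(k,\ell)$-hash and outputs the label of its input.

- The root receives the key, so it has $k=w$.
- Every other node receives the output of its parent.
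- An internal node with $s$ leaves below it has $\ell=36s$.
- A leaf has $\ell=1$.

Let $\sigma_i(x)$ be the output of leaf $i\in[N]$. The labels shrink as the nodes multiply, so each level outputs only $O(N)$ bits. Put $\rho=15/16$, and note that $\rho^{11}<1/2$.

**Proposition 8.** Let $v_i$, for $i\in[N]$, be value functions of which $z$ are non-zero. Then
$$\Pr[v_i(\sigma_i)=0\text{ for all }i]\le\rho^z.$$

*Proof.* Consider a subtree with $s$ leaves, and one function on its input domain for each leaf. Suppose $z\ge1$ of these functions are non-zero. We prove the stronger bound $\rho^z(1-2^{-s-4})$ by induction.

For a leaf, Lemma 7(1) gives the bound $29/32\le\rho(1-2^{-5})$.

At an internal node, push each function forward to the labels by summing over label classes. This preserves the sampled sum at its leaf. By Lemma 7(2), some non-zero function becomes zero with probability at most
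$$s\,2^{2-6s}\le2^{-2s-4}\le\rho^z2^{-s-4}.$$
Here we used $s\ge2$ and $z\le s$.

Condition on a hash for which no non-zero function becomes zero. The subtrees of the children are independent. Apply the induction hypothesis to those that have a non-zero function; there is at least one. All sums then vanish with probability at most
$$\rho^z(1-2^{-s/\lambda-4})\le\rho^z(1-2^{-s-3}).$$
Adding the two bounds completes the induction. ∎

Taking every $v_i=v$ gives the probability bound in Theorem 2.

### 5.2 One sampler with probability near 1/2

Over $\mathbb F_2$, a random parity of the $\sigma_i$ would suffice. For general groups we treat small and large supports separately and split the keys into parts, following ideas from [NN, LRTV, GKM].

Put $n_0=22r$. Let $L$ be the power of two with $16n_0\le L<32n_0$. Take two independent trees with $N\ge32n_0$ leaves, and call their outputs $\sigma_i$ and $\tau_i$. Choose independent uniform $c_i\in[2L]$ for $i\in[N]$, and independent uniform bits $d_j$ for $j\in[L]$.

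Define $j(x)\in[L]$ and $y(x)\in\{0,1\}$ by
$$2j(x)+y(x)=\sum_i c_i\tau_i(x)\bmod2L.\tag3$$
The sampler is
$$\mathrm{Sample}(x)=y(x)\oplus d_{j(x)}\,\sigma_{j(x)}(x).\tag4$$

**Proposition 9.** For non-zero $v$, we have $\Pr[v(\mathrm{Sample})\ne0]\ge1/2-2^{-r}$. Over $\mathbb F_2$ this probability is also at most $1/2+2^{-r}$.

*Proof.* Let $S$ be the support of $v$, and fix $S_0\subseteq S$ of size $\min(|S|,n_0)$. Consider the matrix $(\tau_i(x))$ with rows indexed by $x\in S_0$.

A linear dependence among its rows over $\mathbb F_2$ is a non-zero value function that every $\tau_i$ misses. By Proposition 8, such a dependence exists with probability at most $2^{n_0}\rho^N\le2^{-n_0}$.

Condition on a choice of $\tau$ with independent rows. Some maximal minor is odd, hence invertible modulo $2L$. Therefore the pairs $(j(x),y(x))$, for $x\in S_0$, are independent and uniform.

*Small support.* If $|S|\le n_0$, the bits $y(x)$ make the sample a uniform subset of $S$. So (F) applies.

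*Large support.* Let $|S|>n_0$, and reveal $j(x)$ for $x\in S_0$ one key at a time. Each value repeats an earlier one with conditional probability at most $n_0/L\le1/16$. So fewer than $n_0/2$ distinct values occur with probability at most $2^{n_0}16^{-n_0/2}=2^{-n_0}$.

Condition on coefficients $c_i$ that give at least $n_0/2=11r$ distinct values. Define
$$v_i(x)=\begin{cases}(-1)^{y(x)}v(x)&\text{if }j(x)=i,\\0&\text{otherwise.}\end{cases}$$
At least $11r$ of these functions are non-zero, and they do not depend on $\sigma$. By (4),
$$v(\mathrm{Sample})=v(\{x:y(x)=1\})+\sum_{i\in[L]}d_i\,v_i(\sigma_i).$$
By Proposition 8, some $v_i(\sigma_i)$ is non-zero except with probability $\rho^{11r}\le2^{-r}$. When this holds, (F) applies to the bits $d_i$.

In both cases, the excluded events have total probability at most $2\cdot2^{-n_0}+2^{-r}\le2^{1-r}$. Outside them, the success probability is at least $1/2$, and exactly $1/2$ over $\mathbb F_2$. ∎

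## 6. Evaluation on the word RAM

We choose $N=O(r)$. The root uses (1), which costs $O(1)$ instructions and $O(w)$ random bits. We evaluate each further level in $O(1)$ instructions by packing its nodes into one $O(w)$-bit integer. *Field $o$ of width $W$* means bits $oW,\dots,(o+1)W-1$.

### 6.1 Constant depth

Let $r\le w^{1-\delta}$, $h=\lceil1/\delta\rceil$ and $\lambda=\lceil(32n_0)^{1/h}\rceil$. Constants in this subsection may depend on $\delta$.

Every node uses (1), so different fields need different multipliers. We suppress the cross terms with a progression-free set, a device familiar from matrix multiplication [CW]. Behrend's construction [B] gives, in time polynomial in $\lambda$, a set $A\subseteq[\Lambda]$ with $|A|=\lambda$ and $\Lambda=\lambda^{1+o(1)}$, in which $\alpha'+\alpha''=2\alpha$ implies $\alpha'=\alpha''=\alpha$.

Give the root address $0$. Give the children of address $o$ the addresses $2\Lambda o+\alpha$, for $\alpha\in A$. Addresses have digits from $A$ in base $2\Lambda$, so adding two of them produces no carries. Hence, within one level,
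$$o'+o''=2o\quad\Longrightarrow\quad o'=o''=o.\tag5$$

At depth $i$, use field width $W_i=C\lambda\Lambda^{h-i}$, where $C$ is a large constant. For $i\ge1$, the input $y_o$ and the seeds $a_o,b_o$ of a node have $O(\lambda^{h-i+1})$ bits. Also $\log_2N\le h\lambda$. So a field can hold a sum of $N$ products $a_{o'}y_{o''}$, plus one $b_o$, without overflow. By (5), field $2o$ of
$$\Big(\sum_o y_o2^{oW_i}\Big)\Big(\sum_o a_o2^{oW_i}\Big)+\sum_o b_o2^{2oW_i}$$
equals $a_oy_o+b_o$.

One shift and one mask leave just the labels. The label of node $o$ starts at bit $2oW_i$. For $i<h$ this equals $2\Lambda oW_{i+1}$, so multiplying by $\sum_{\alpha\in A}2^{\alpha W_{i+1}}$ copies each label into the input fields of its children.

All integers below the root have
$$O(\lambda\Lambda^h)=O\big(r^{1+1/h+o(1)}\big)=O(w)$$
bits, because $(1-\delta)(1+1/h)\le1-\delta^2$. There are $O(1)$ levels. The tree therefore takes $O(1)$ instructions and $O(1)$ words, including all seeds and masks.

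### 6.2 Logarithmic depth

For $r$ close to $w$, the layout above is too wide. We instead use a hash whose multipliers are fixed and whose randomness enters only through XOR and addition. It combines Miltersen's observation that multiplication gives good codes [M], the encode–randomize–extract pattern of [IKOS], and the proof of the leftover hash lemma [ILL].

**Lemma 10.** Let $J=k+\ell+1$. There are $K,P=O(J)$ and integers $e\in[2^K]$ and $\alpha\in[2^P]$ such that
$$H(y)=\text{the top $J$ bits of }\big(\alpha\cdot((ey\bmod2^K)\oplus c)+b\big)\bmod2^P$$
is a $(k,\ell)$-hash when $c\in[2^K]$ and $b\in[2^P]$ are uniform. The constants can be found in time $2^{O(J)}$.

*Proof.* Put $I=J+k+3$, $d=2(I+2k+2)$, $K=6d$ and $P=K+1+I$.

*Choice of $e$.* Write $E(y)=ey\bmod2^K$. If $E(y)$ and $E(y')$ differ in at most $d$ bits, then $e(y-y')$ is congruent modulo $2^K$ to a signed sum of at most $d$ distinct powers of two. The number of such sums is at most
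$$\sum_{i\le d}\binom Ki2^i\le8^d(5/4)^K\le2^{5d}.$$
For uniform $e$ and $y\ne y'$, the residue $e(y-y')$ is uniform on a subgroup of size at least $2^{K-k}$. A union bound over the pairs gives probability at most $2^{3k-d}<1$. Fix $e$ so that any two codewords differ in more than $d$ bits.

*Choice of $\alpha$.* For $y\ne y'$, put $Z=(E(y)\oplus c)-(E(y')\oplus c)$. This is a sum of at least $d$ distinct powers of two with independent uniform signs. So it is uniform on at least $2^d$ integers in $(-2^K,2^K)$.

For $\alpha,\beta\in[2^P]$, let $p_j$ be the probability over $c$ that the top $I$ bits of $(\alpha(Z+2^K)+\beta)\bmod2^P$ equal $j$. Let $Z'$ be an independent copy of $Z$. The pairwise independence of multiply-add-shift gives
$$\mathbb E_{\alpha,\beta}\sum_j(p_j-2^{-I})^2\le\Pr[Z=Z']\le2^{-d}.$$
Sum this over the fewer than $2^{2k}$ ordered pairs $(y,y')$. We can then fix $\alpha,\beta$ so that, for every pair and every $j$,
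$$p_j\le2^{-I}+2^{k-d/2}=2^{-I}(1+2^{-k-2}).$$
An arc of length $2^{P-J}$ in $\mathbb Z_{2^P}$ meets at most $2^{I-J}+1$ of the intervals defined by the top $I$ bits. Translates of arcs are arcs, so for every such arc,
$$\Pr_c[\alpha Z\bmod 2^P\in\text{arc}]\le2^{-J}(1+2^{-k-3})(1+2^{-k-2})\le2^{-J}(1+2^{-k}).\tag6$$

*The two properties.* The residue $\alpha(E(y')\oplus c)+b$ is uniform and independent of $c$, and it determines $H(y')$. Given this residue, the event $H(y)=u$ says that $\alpha Z$ lies in a specified arc of length $2^{P-J}$. So (6) gives (H2). Adding a multiple of $2^{P-J}$ to $b$ gives (H1).

Exhaustive search finds $e$ and $\alpha$ in time $2^{O(J)}$. ∎

Now take $\lambda=2$ and $h=\lceil\log_2(32n_0)\rceil$. At depth $i$, use consecutive fields of width $W_i=C2^{h-i}$, for a large absolute constant $C$. Every level then occupies $O(r)$ bits.

Below the root, all nodes of a level use Lemma 10 with the same $e,\alpha$ and independent $c,b$. Their hashes are independent, since $e$ and $\alpha$ are not random. Every intermediate value has $O(2^{h-i})$ bits and so fits in its field. Hence two multiplications and $O(1)$ other operations evaluate the whole level. Multiplying by $1+2^{W_{i+1}}$ copies the labels to the children.

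There are $O(\log r)$ levels, each using $O(1)$ words and $O(r)$ random bits. Together with Section 6.1, this proves Theorem 2. ∎

### 6.3 Combining the leaf bits

It remains to evaluate (3) and (4). Suppose the bits $\tau_i(x)$ occupy distinct fields $p_i$ of width $W\ge\log_2(2LN)$, and let $p^*=\max_i p_i$. Multiply by the stored integer $\sum_i c_i2^{(p^*-p_i)W}$. Each field of the product is a sum of at most $N$ numbers below $2L$, so there are no carries. Field $p^*$ equals $\sum_i c_i\tau_i(x)$.

In Section 6.1, the width $W_h=C\lambda$ is large enough, so one multiplication suffices. In Section 6.2, split the leaves by their index modulo $\lceil\log_2(2LN)\rceil$. Within one class the bits are far enough apart. Masking and processing each class separately costs $O(\log r)$ instructions and words in total. The coefficients $c_i$ use $O(r\log r)$ random bits, which is $O(w)$ in case (a).

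Finally, shifts and masks extract $d_{j(x)}$ and $\sigma_{j(x)}(x)$. In Section 6.2, leaf $j$ lies in field $j$. In Section 6.1, we read its position from a packed table of $O(r\log w)=O(w)$ bits.

With Proposition 9, this proves Theorem 1. ∎

## 7. Open questions

The exact constant for `a*x<=t` remains unknown. For $w\ge2$, the values $v(2^{w-2})=1$ and $v(2^{w-1})=-1$, with all other values zero, give probability exactly $1/4$. So the constant lies in $[1/6,1/4]$ over the integers and in $[1/8,1/4]$ over $\mathbb F_2$.

It is also open whether error $2^{-\Omega(w)}$ is possible with $O(1)$ instructions and $O(1)$ words.

## References

- [B] F. Behrend. On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA*, 1946.
- [CW] D. Coppersmith and S. Winograd. Matrix multiplication via arithmetic progressions. *J. Symbolic Comput.*, 1990.
- [D] M. Dietzfelbinger. Universal hashing and $k$-wise independent random variables via integer arithmetic without primes. STACS 1996.
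- [GKM] P. Gopalan, D. Kane and R. Meka. Pseudorandomness via the discrete Fourier transform. FOCS 2015; arXiv:1506.04350.
- [IKOS] Y. Ishai, E. Kushilevitz, R. Ostrovsky and A. Sahai. Cryptography with constant computational overhead. STOC 2008.
- [ILL] R. Impagliazzo, L. Levin and M. Luby. Pseudo-random generation from one-way functions. STOC 1989.
- [LRTV] S. Lovett, O. Reingold, L. Trevisan and S. Vadhan. Pseudorandom bit generators that fool modular sums. RANDOM 2009.
- [M] P. B. Miltersen. Error correcting codes, perfect hashing circuits, and deterministic dynamic dictionaries. SODA 1998.
- [MRRR] R. Meka, O. Reingold, G. Rothblum and R. Rothblum. Fast pseudorandomness for independence and load balancing. ICALP 2014.
- [NN] J. Naor and M. Naor. Small-bias probability spaces: efficient constructions and applications. *SIAM J. Comput.*, 1993.
- [T] M. Thorup. `Sample(x)=(a*x<=t)` is a distinguisher with probability 1/8. FOCS 2015; arXiv:1411.4982.
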